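\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\vs}{\varsigma}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Hh}{\mathbb H}
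\newcommand{\Ii}{\mathbb I}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\bc}{\mathbf c}
\newcommand{\bb}{\mathbf b}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Zeros of Epstein zeta-functions in short intervals]{Critical zeros of binary Epstein zeta-functions\\ in intervals shorter than $T^{1/3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11E45, 11M41; Secondary 11L07, 37A17}
\keywords{Epstein zeta-function, gaps between zeros, exponential sums, homogeneous spaces, entropy}

\begin{abstract}
Let $Q$ be an integral binary quadratic form, definite or indefinite, whose discriminant is not a square up to sign. We show that for all large $T$ its Epstein zeta-function has a zero $\frac12+i\gamma$ of odd order with $|\gamma-T|\le T^{4/13+\eps}$. The best previous exponent, due to Baier, Kotyada and Sangale, was $2/5$. For positive definite forms of discriminant $-4m^2$ we obtain $3/10$ for every $m$; here $1/3$ was known for odd $m$, and no exponent below $1/2$ for general even $m$. The critical exponential sum is written as an average along an orbit in a homogeneous space. This average is bounded by an $L^4$-norm, using a Kakeya-type inequality which we prove by an entropy argument.
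\end{abstract}

\maketitle

\section{Introduction}

\subsection{Epstein zeta-functions and their zeros}
Let $Q(x,y)=ax^2+bxy+cy^2$ have integer coefficients, and put $\Delta=|b^2-4ac|$. If $Q$ is positive definite, $r_Q(n)$ denotes the number of solutions $v\in\Z^2$ of $Q(v)=n$, and $\zeta_Q(s)=\sum_{n\ge1}r_Q(n)n^{-s}$. If $Q$ is indefinite, we always assume that $\Delta$ is not a square, and $r_Q(n)$ counts the solutions modulo the proper automorphs of $Q$. In the notation of \cite{BKS} we then put
\[
\zeta_{|Q|}(s)=\sum_{n\ge1}\frac{r_Q(n)+r_Q(-n)}{n^s},\qquad \Xi_Q^-(s)=\sum_{n\ge1}\frac{r_Q(n)-r_Q(-n)}{n^s}.
\]
Up to constant factors, these functions include the ideal class zeta-functions of quadratic fields. They usually have no Euler product.

Call $\theta$ \emph{admissible} for such a function if, for every $\eps>0$ and all large $T$, it has a zero $\frac12+i\gamma$ with $|\gamma-T|\le T^{\theta+\eps}$. Potter and Titchmarsh \cite{PT} showed that $1/2$ is admissible for $\zeta_Q$, and Sankaranarayanan \cite{Sa} treated real quadratic fields as well. Jutila and Srinivas \cite{JS} were the first to lower this exponent. The best results so far are those of Baier, Kotyada and Sangale \cite{BKS}.
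\begin{center}\small
\begin{tabular}{@{}lcl@{}}
\toprule
forms & $\theta$ & source\\
\midrule
definite, $\Delta$ not a square & $5/11$ & \cite{JS}\\
definite, $\Delta$ not a square & $3/7$ & \cite{BSS}\\
definite or indefinite, $\Delta$ not a square & $2/5$ & \cite{BKS}\\
definite or indefinite, $\Delta$ not a square & $4/13$ & this paper\\
\midrule
definite, primitive, $\Delta=4m^2$, $m$ odd & $1/3$ & \cite{BKS}\\
definite, $\Delta$ any square & $3/10$ & this paper\\
\bottomrule
\end{tabular}
\end{center}

\subsection{The barriers at $2/5$ and $1/3$}
To find a zero within distance $H$ of $T$, one has to bound a Dirichlet polynomial of length $T/H$ located at $T\sqrt\Delta/2\pi$. For cusp forms of level one, Voronoi summation shortens this polynomial, which led Jutila \cite{Ju} to the exponent $1/3$. For non-square $\Delta$ it produces a sum of the same length. A saving of Weyl strength in that sum gives $2/5$, and in \cite[\S11]{BKS} the exponent $1/3$ is regarded as out of reach.

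For $\Delta=4m^2$ with $m$ even there is a different obstacle. The polynomial has a main term of constant size, which competes with the usual lower bound for the mean of $|\zeta_Q|$. Whether some $\theta<1/2$ is admissible for all even $m$ is left open in \cite[\S10]{BKS}.

\subsection{Results}

\begin{mainthm}[Positive definite forms]\label{thm:A}
Let $Q$ be positive definite, $\eps>0$ and $T\ge T_0(Q,\eps)$.
\begin{enumerate}
\item[(a)] If $\Delta$ is not a square, $\zeta_Q$ has a zero $\frac12+i\gamma$ of odd order with $|\gamma-T|\le T^{4/13+\eps}$.
\item[(b)] If $\Delta$ is a square, $\zeta_Q$ has a zero $\frac12+i\gamma$ of odd order with $|\gamma-T|\le T^{3/10+\eps}$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[Indefinite forms]\label{thm:B}
Let $Q$ be indefinite with $\Delta$ not a square, $\eps>0$ and $T\ge T_0(Q,\eps)$. Then $\zeta_{|Q|}$ has a zero $\frac12+i\gamma$ of odd order with $|\gamma-T|\le T^{4/13+\eps}$. So does $\Xi^-_Q$, unless it vanishes identically.
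\end{mainthm}

Since $4/13=0.3076\ldots$, every case of the gap theorems of \cite{BKS} is improved to an exponent below $1/3$, and the question about even $m$ is answered. One expects every $\theta>0$ to be admissible. We do not prove this; see Remark~\ref{rem:limits}.

\subsection{The method}
For non-square $\Delta$ we do not use Voronoi summation. As in Blomer's Weyl bound for Epstein zeta-functions \cite{Bl}, we work with the sum over lattice points. These lie in a thin annulus, which we cut into boxes. The squared modulus of the sum over a box is the value of one fixed function on an arithmetic quotient of $SL_2(\R)\ltimes M_2(\R)$, and the boxes correspond to the points of a one-parameter orbit. For theta sums on spaces of this kind see \cite{Ma,SV}.

The argument then has the two halves familiar from the method of Bombieri, Iwaniec and Mozzochi \cite{BI,IM,Hu}: a mean value estimate, and a spacing estimate for the orbit. The main new tool is the second, Theorem~\ref{thm:orbit}, which uses all coordinates of the orbit. It rests on a maximal inequality for planks (Proposition~\ref{prop:plank}).

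Several ideas behind this tool come from elsewhere. Projection theorems were used to spread out unipotent orbits by Lindenstrauss, Mohammadi and Wang \cite{LMW}. Lemma~\ref{lem:four} is an entropy form of the Brascamp--Lieb inequality \cite{CC}, in the spirit of the subcritical multislicing estimates of B\'enard, He and Zhang \cite{BH,BHZ} and of Lin \cite{Li}. The division into broad and narrow scales is that of Bourgain and Guth \cite{BG}. A related plank problem for well-spaced circles is treated by Maldague and Ortiz \cite{MO}. We prove the inequalities that we need from scratch.

\subsection{Organisation and conventions}
Section~\ref{sec:outline} gives an outline, and Section~\ref{sec:zero} reduces the theorems to a lattice sum. Sections~\ref{sec:plank} and~\ref{sec:orbit} prove the maximal inequality and the orbit estimate. The lattice sum for non-square $\Delta$ is bounded in Section~\ref{sec:sum}, and Theorems~\ref{thm:A}(a) and~\ref{thm:B} follow in Section~\ref{sec:proof}. Section~\ref{sec:square} deals with square $\Delta$, and Section~\ref{sec:remarks} contains remarks.

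We write $\e(x)=\exp(2\pi ix)$, and $\eta$ is an arbitrarily small positive constant. A \emph{bump function} is a smooth function with support in a fixed compact set, each of whose derivatives is bounded independently of the large parameters. Implied constants may depend on $Q$, $\eps$, $\eta$ and these bounds. The standard basis of columns in $\R^2$ is $e_1,e_2$.

\section{Outline of the proof}\label{sec:outline}

\subsection{The two cases in one language}
We may assume that $Q$ is primitive. Put $\vk=1$ if $Q$ is definite and $\vk=-1$ otherwise, and let
\[
\langle y,y'\rangle=y_1y_1'+\vk y_2y_2',\qquad K=\begin{pmatrix}0&-\vk\\1&0\end{pmatrix},\qquad k_s=\exp(sK).
\]
The matrices $k_s$ preserve $\langle\,,\rangle$. Choose $C\in SL_2(\R)$ with $Q(v)=\frac12\sqrt\Delta\,\langle Cv,Cv\rangle$, and put $\Lc=C\Z^2$. We use polar coordinates $y=\varrho k_\theta e_1$, $\varrho>0$, on $\R^2\setminus\{0\}$ if $\vk=1$ and on the cone $y_1>|y_2|$ if $\vk=-1$.

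Let $s_0=2\pi$ if $\vk=1$. If $\vk=-1$, let $s_0>0$ be such that the proper automorphs act on $\Lc$ as $\pm k_{js_0}$, $j\in\Z$. Let $\Lc^\circ$ be the set of $y\in\Lc$ with $0\le\theta<s_0$. For $n>0$, $r_Q(n)$ is then the number of $y\in\Lc^\circ$ with $\frac12\sqrt\Delta\,\varrho^2=n$. For a bump function $V$ and large $R$ define
\begin{equation}\label{eq:S}
S=\sum_{y\in\Lc^\circ}V\Bigl(\frac{\varrho-R}D\Bigr)\e\Bigl(R^2\log\frac\varrho R\Bigr).
\end{equation}

\begin{theorem}\label{thm:S}
\begin{enumerate}
\item[(a)] If $\Delta$ is not a square and $R^{1/3}\le D\le R^{5/13}$, then $S\ll R^{1+\eta}(D/R^{5/13})^{1/4}$.
\item[(b)] If $Q$ is positive definite, $\Delta$ is a square and $R^{1/3}\le D\le R^{2/5}$, then $S\ll R+R^{2/3+\eta}D^{5/6}$.
\end{enumerate}
\end{theorem}

\subsection{The steps, and the bookkeeping of exponents}
This subsection is only a guide. Take $R=\sqrt{T/\pi}$ and $D=R/H$. By Section~\ref{sec:zero}, we get a zero near $T$ once $S=o(R)$. In the definite case $S=O(R)$ is enough.

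We cut the annulus into $R/L$ boxes of size $D\times L$, with $L$ slightly larger than $D$. Square root cancellation in an average box would give $S\ll R(D/L)^{1/2}$, which suffices. On a box the cubic part of the phase has size $\nu=DL^2/R$. The sum over the box is a function on a homogeneous space, where it takes about $\nu^4$ independent values.

Theorem~\ref{thm:orbit} says, roughly, that the average over the boxes is bounded by the $L^4$-norm over the whole space as soon as $R/L\ge\nu^4$. For $L\approx D$ this means $D\le R^{5/13}$, that is, $H\gg T^{4/13}$. For square $\Delta$ a smaller space can be used, and $\nu^4$ is replaced by $\nu^3$. This gives $D\le R^{2/5}$ and $H\gg T^{3/10}$.

\section{Zero detection}\label{sec:zero}

Let $Z(s)=\sum c(n)n^{-s}\not\equiv0$ be one of $\zeta_Q$, $\zeta_{|Q|}$, $\Xi^-_Q$. The coefficients are real and $\ll n^\eta$. The following is due to Epstein and Hecke; proofs are in \cite[\S4]{BKS}.

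\begin{fact}\label{fact:FE}
$Z$ is holomorphic except possibly for a simple pole at $s=1$, and has polynomial growth in vertical strips. The product $\mathcal G(s)Z(s)$ is invariant under $s\mapsto1-s$, where $\mathcal G(s)$ is
\[
(\sqrt\Delta/2\pi)^s\Gamma(s),\qquad(\sqrt\Delta/\pi)^s\Gamma(\tfrac s2)^2,\qquad(\sqrt\Delta/\pi)^s\Gamma(\tfrac{s+1}2)^2
\]
in the three cases.
\end{fact}

Fix a Schwartz function $w\ge0$ with $\int w=1$ such that $\widehat w(\xi)=\int w(u)\exp(-iu\xi)\,du$ has compact support. Let $\eta\le\frac1{20}$, $U=T^\eta\le H\le T^{1/3}$ and $x_*=T\sqrt\Delta/2\pi$, and put
\[
\Pc=\sum_nc(n)n^{-1/2-iT}\,\widehat w\Bigl(H\log\frac n{x_*}\Bigr),\qquad \mathcal I=\int_{-U}^Uw(u)\,|Z(\tfrac12+iT+iHu)|\,du.
\]

\begin{proposition}\label{prop:zero}
We have $\mathcal I\gg1$, and $\mathcal I\to\infty$ as $T\to\infty$ if $Z=\zeta_Q$. If $Z$ has no zero $\frac12+i\gamma$ of odd order with $|\gamma-T|\le HU$, then $|\Pc|\gg\mathcal I$.
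\end{proposition}

\begin{proof}
Let $s=\frac12+it$ with $t\asymp T$. Moving $\int Z(s+z)\Gamma(z)T^{5z}dz$ to the line $\Re z=-\frac34$ gives
\[
Z(s)=\sum_nc(n)n^{-s}\exp(-n/T^5)+O(T^{-1}).
\]
We integrate this against $w$, extend the integral to $\R$, and then remove the exponential factor. For $0<x\le T^2$ the result is
\begin{equation}\label{eq:avg}
\int_{-U}^Uw(u)x^{iHu}Z(\tfrac12+iT+iHu)\,du=\sum_nc(n)n^{-1/2-iT}\,\widehat w\Bigl(H\log\frac nx\Bigr)+O(T^{-1}).
\end{equation}
For fixed $x$ and large $T$ the sum equals $c(x)x^{-1/2-iT}$, where $c(x)=0$ for $x\notin\Z$. Choosing $x$ with $c(x)\ne0$ proves $\mathcal I\gg1$.

Now let $Z=\zeta_Q$. We pass to a torus, as in Helson's inequality \cite{He}. Let $\mathcal S$ be a finite set of primes. For $x=\prod_{p\in\mathcal S}p^{\alpha_p}$ with $\alpha_p\in\Z$, write $z^x=\prod z_p^{\alpha_p}$, where $|z_p|=1$. Put $Z_{\mathcal S}(z)=\sum_xc(x)x^{-1/2}z^x$; this series converges absolutely. If $g=\sum g_xz^x$ is a trigonometric polynomial with $|g|\le1$, then $|\sum\overline{g_x}x^{it}|\le1$ for real $t$, and \eqref{eq:avg} gives
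\[
\mathcal I\ge\Bigl|\sum_x\overline{g_x}\,c(x)x^{-1/2}\Bigr|-o(1).
\]
Hence $\liminf\mathcal I\ge\|Z_{\mathcal S}\|_1$. Averaging $\bar\lambda Z_{\mathcal S}(\lambda z)$ over $|\lambda|=1$ shows that $\|Z_{\mathcal S}\|_1\ge\|Z_1\|_1$, where $Z_1=\sum_{p\in\mathcal S}c(p)p^{-1/2}z_p$. Since $\|Z_1\|_4^4\le2\|Z_1\|_2^4$, H\"older's inequality gives
\[
\|Z_1\|_1^2\ge\tfrac12\|Z_1\|_2^2=\tfrac12\sum_{p\in\mathcal S}c(p)^2/p.
\]
The primes represented by a primitive positive definite form have positive Dirichlet density \cite[Thm.~9.12]{Co}. So the last sum can be made arbitrarily large.

Finally, let $\vartheta(t)$ be a continuous argument of $\mathcal G(\frac12+it)$. Then $\exp(i\vartheta(t))Z(\frac12+it)$ is real, and by hypothesis it does not change sign for $|t-T|\le HU$. By Stirling's formula, $\vartheta(T+Hu)=\vartheta(T)+Hu\log x_*+o(1)$ for $|u|\le U$. Thus for $x=x_*$ the left side of \eqref{eq:avg} has modulus $(1+o(1))\mathcal I$.
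\end{proof}

Put $R=\sqrt{T/\pi}$, $D=R/H$ and $V(z)=(1+z/H)^{-1}\overline{\widehat w(2H\log(1+z/H))}$. Then $V$ is a bump function, and $x_*=\frac12\sqrt\Delta R^2$. In the definite case $\overline\Pc=x_*^{-1/2+iT}S$. In the indefinite case $\overline\Pc$ is the sum or difference of the corresponding expressions for $Q$ and $-Q$. So
\begin{equation}\label{eq:PS}
\Pc\ll R^{-1}\max|S|,
\end{equation}
the maximum being over these one or two sums.

\section{A maximal inequality for planks}\label{sec:plank}

Let $\mathcal V$ be the space of pairs $v=(P_1,P_2)$ of real polynomials with $\deg P_1\le3$ and $\deg P_2\le1$. For $x\in\R$ and $M\ge1$ put
\[
\Pi_{x,M}v=\Bigl(\bigl(M^{3/2-k}P_1^{(k)}(x)\bigr)_{0\le k\le3},\ \bigl(M^{1/2-k}P_2^{(k)}(x)\bigr)_{0\le k\le1}\Bigr)\in\R^6.
\]
We identify $\mathcal V$ with $\R^6$ by $\Pi_{0,1}$ and use the maximum norm. Every $\Pi_{x,M}$ preserves volume. The inverse images of the unit cubes $j+[0,1)^6$, $j\in\Z^6$, are the \emph{planks} of direction $x$. Integer parts of vectors are taken coordinatewise.

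\begin{proposition}\label{prop:plank}
Let $\eta>0$. There are arbitrarily large integers $M$ such that, for all lower semicontinuous $\Phi_x:\mathcal V\to[0,\infty)$, indexed by $x\in M^{-1}\Z\cap[-1,1]$,
\[
\int_{\mathcal V}\ \sup_{|v'-v|\le2}\Bigl(\frac1M\sum_x\Phi_x(v')\Bigr)^4dv\le\frac{M^\eta}M\sum_x\int_{\mathcal V}\ \sup_{|\Pi_{x,M}(v'-v)|\le1/2}\Phi_x(v')^4\,dv.
\]
\end{proposition}

We write $\Hh$ for Shannon entropy and $\Ii$ for mutual information. All random variables take finitely many values. Besides the chain rule, we use Han's inequality \cite[Ch.~17]{CT}: the entropies of the four triples among four random variables add up to at least three times their joint entropy.

\begin{lemma}[Four planks]\label{lem:four}
Let $W\ge1$ and $M_0\ge2$ be integers, and let $y_1,\dots,y_4\in[0,1]$ have mutual distances at least $1/M_0$. For a random $(P_1,P_2)\in\mathcal V$ put
\[
\bc^i=\Bigl(\bigl(\fl{P_1^{(k)}(y_i)/W^k}\bigr)_{k\le3},\ \bigl(\fl{P_2^{(k)}(y_i)/W^k}\bigr)_{k\le1}\Bigr),\qquad
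\bb_k=\bigl\lfloor\bigl(P_1/W^k,\ P_2/W^{\fl{k/2}}\bigr)\bigr\rfloor.
\]
Then $\sum_{i=1}^4\Hh(\bc^i)\ge\sum_{k=0}^3\Hh(\bb_k)-O(\log M_0)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Write $X\preceq Y$ if $X$ has at most $M_0^{O(1)}$ possible values once $Y$ is given. All inequalities below hold up to $O(\log M_0)$. Since $\bb_k$ determines $\bb_{k+1}$,
\[
\Hh(\bc^i)\ge\Ii(\bc^i;\bb_0)=\Ii(\bc^i;\bb_3)+\sum_{k=0}^2\Ii(\bc^i;\bb_k\mid\bb_{k+1}).
\]
We have $\bb_3\preceq\bc^i$, so $\Ii(\bc^i;\bb_3)\ge\Hh(\bb_3)$. If $X_i\preceq\bc^i$ and $X_i\preceq\bb_k$, then $\Ii(\bc^i;\bb_k\mid\bb_{k+1})\ge\Hh(X_i\mid\bb_{k+1})$. We choose such $X_i$ for each $k$.

For $k=0$ take $X_i=\fl{P_1(y_i)}$. By Lagrange interpolation, $\bb_0\preceq(X_1,\dots,X_4,\bb_1)$. Hence $\sum_i\Hh(X_i\mid\bb_1)\ge\Hh(\bb_0\mid\bb_1)$.

For $k=1$ take $X_i=(\fl{P_1(y_i)/W},\fl{P_1'(y_i)/W},\fl{P_2(y_i)})$. By Hermite interpolation, $\bb_1\preceq(X_1,X_2)$ and $\bb_1\preceq(X_3,X_4)$. Hence $\sum_i\Hh(X_i\mid\bb_2)\ge2\Hh(\bb_1\mid\bb_2)$.

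For $k=2$ write $P_1(s)=\sum_ia_i(s-y_i)^3$, and take $X_i=(\fl{a_j/W^2})_{j\ne i}$. Here $X_i\preceq\bc^i$, because the values of $P_1,P_1',P_1''$ at $y_i$ determine $P_1$ modulo $(s-y_i)^3$. The four numbers $\fl{a_j/W^2}$ and $\bb_3$ together leave $O(1)$ values for $\bb_2$. So Han's inequality gives $\sum_i\Hh(X_i\mid\bb_3)\ge3\Hh(\bb_2\mid\bb_3)$.

Altogether $\sum_i\Hh(\bc^i)\ge4\Hh(\bb_3)+3\Hh(\bb_2\mid\bb_3)+2\Hh(\bb_1\mid\bb_2)+\Hh(\bb_0\mid\bb_1)=\sum_k\Hh(\bb_k)$.
\end{proof}

\begin{lemma}[Counting planks]\label{lem:count}
Let $M=M_0^J$, where the integers $M_0$ and $J$ are sufficiently large in terms of $\eta$. Let $A\subset\mathcal V$ be a finite set with at most one point in each unit cube. Suppose that for each $v\in A$ we are given a set $E_v\subset M^{-1}\Z\cap[0,1)$ with at least $mM$ elements. Then
\[
\#\{(x,\fl{\Pi_{x,M}v}):v\in A,\ x\in E_v\}\ge M^{1-\eta}m^4\,\#A.
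\]
\end{lemma}

\begin{proof}
Implied constants in this proof are absolute.

\emph{Step 1: uniform trees.} Expansion in base $M_0$ turns $E_v$ into the set of leaves of a tree of depth $J$. We prune it, working from the leaves to the root. At each node we keep children whose digits have the same parity and whose number is a power of $2$. At each level we keep only the nodes with the power of $2$ that accounts for most leaves. Then we keep only those $v$ with the most frequent sequence of powers.

Each $E_v$, and $A$, retains a proportion at least $(C\log M_0)^{-J}$, and this is at least $M^{-\eta/10}$. Afterwards every node of level $j-1$ in every tree has $b_j$ children, and distinct children have non-adjacent digits. Put $d_j=\log(M_0/b_j)$, so that $\exp(-\sum d_j)\ge M^{-\eta/10}m$. From now on $A$ and $E_v$ denote the pruned sets.

Let $\bv=(P_1,P_2)$ be uniform in $A$, let $\bx$ be uniform in $E_{\bv}$, and let $\bx_j$ be $\bx$ truncated to $j$ digits. For $\alpha,\beta>0$ put
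\[
\bc_j(\alpha,\beta)=\bigl\lfloor\Pi_{\bx_j,M_0^j}(P_1/\alpha,P_2/\beta)\bigr\rfloor,\qquad
h_j(\alpha,\beta)=\Hh\bigl(\bx_j,\bc_j(\alpha,\beta)\bigr)-j\log M_0+\log(\alpha^4\beta^2).
\]
The number to be estimated is at least $M\exp h_J(1,1)$. Since $A$ has at most one point in each unit cube,
\begin{equation}\label{eq:h0}
h_0(\alpha,\beta)\ge\log\#A-4|\log\alpha|-2|\log\beta|-O(1).
\end{equation}

\emph{Step 2: narrow levels.} A box with sides $M_0^{k-3/2}$ ($k\le3$) and $M_0^{k-1/2}$ ($k\le1$) meets $O(M_0^{5/2})$ unit cubes. So $\bx_{j+1}$ and $\bc_{j+1}$ leave $O(M_0^{5/2})$ values for $\bc_j$, and for every $j$
\begin{equation}\label{eq:narrow}
h_{j+1}(\alpha,\beta)\ge h_j(\alpha,\beta)-\tfrac72\log M_0-O(1).
\end{equation}
If $b_{j+1}\le2$, the loss here is at most $4d_{j+1}$, because $M_0$ is large.

\emph{Step 3: broad levels.} Let $\ell=\lceil J^{1/3}\rceil$ and $W=M_0^\ell$. Suppose that $b_{j+1}\ge4$ and $j+\ell\le J$, and put $d=d_{j+1}+\dots+d_{j+\ell}$. We claim that
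\begin{equation}\label{eq:broad}
h_{j+\ell}(\alpha,\beta)\ge\frac14\sum_{k=0}^3h_j\bigl(\alpha W^{k-3/2},\beta W^{\fl{k/2}-1/2}\bigr)-4d-O(\log M_0).
\end{equation}
Given $\bv$ and $\bx_j$, choose uniformly an ordered quadruple of distinct children of $\bx_j$. Below each of them choose, independently and uniformly, a node $\by_i$ of level $j+\ell$. Put $\by=(\by_1,\dots,\by_4)$. Each pair $(\bv,\by_i)$ has the law of $(\bv,\bx_{j+\ell})$, and
\[
\Hh(\by\mid\bv,\bx_j)\ge4\log W-4d-O(1).
\]
As $\Hh(\by\mid\bx_j)\le4\log W$, the information $I=\Ii(\bv;\by\mid\bx_j)$ is at most $4d+O(1)$.

Let $\bc^i$ be $\bc_{j+\ell}(\alpha,\beta)$ formed with $\by_i$ in place of $\bx_{j+\ell}$, and let $\bb_k=\bc_j(\alpha W^{k-3/2},\beta W^{\fl{k/2}-1/2})$. Conditionally on $\by$, these are the variables of Lemma~\ref{lem:four} for the points $M_0^j(\by_i-\bx_j)$ and the polynomials
\[
(M_0^jW)^{3/2}\alpha^{-1}P_1(\bx_j+M_0^{-j}s),\qquad(M_0^jW)^{1/2}\beta^{-1}P_2(\bx_j+M_0^{-j}s).
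\]
Moreover $\Hh(\bb_k\mid\by)\ge\Hh(\bb_k\mid\bx_j)-I$, since $\bb_k$ is a function of $(\bv,\bx_j)$. Therefore, up to $O(\log M_0)$,
\begin{align*}
\sum_i\Hh(\by_i,\bc^i\mid\bx_j)&\ge\Hh(\by\mid\bx_j)+\sum_i\Hh(\bc^i\mid\by)\\
&\ge(4\log W-4d+I)+\sum_k\Hh(\bb_k\mid\bx_j)-4I\\
&\ge4\log W-16d+\sum_k\Hh(\bb_k\mid\bx_j).
\end{align*}
Divide by $4$ and add $\Hh(\bx_j)$. This gives \eqref{eq:broad}, because the exponents $k-\frac32$ and $\fl{k/2}-\frac12$ have mean zero.

\emph{Step 4: iteration.} Start at $j=0$. As long as $j+\ell\le J$, advance by $\ell$ levels if $b_{j+1}\ge4$, and by one level otherwise. For the remaining levels, fewer than $\ell$ in number, use \eqref{eq:narrow}. There are at most $J/\ell$ long steps, so
\[
h_J(1,1)\ge\mathbb E\,h_0(W^{\Sigma_1},W^{\Sigma_2})-4\sum_jd_j-O\bigl((J/\ell+\ell)\log M_0\bigr).
\]
Here each $\Sigma_i$ is a sum of at most $J/\ell$ independent bounded variables of mean zero. Thus $\mathbb E|\Sigma_i|\log W\ll\sqrt{J\ell}\log M_0$. By \eqref{eq:h0},
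\[
h_J(1,1)\ge\log\#A-4\sum_jd_j-O(J^{2/3}\log M_0).
\]
For large $J$ this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plank}]
Take $M$ as in Lemma~\ref{lem:count}. It is enough to prove the inequality with $O(M^\eta\log^5M)$ in place of $M^\eta$, and then to decrease $\eta$. The shifts $v\mapsto v(\cdot\pm1)$ have bounded distortion, so we may restrict $x$ to $[0,1)$. Comparing the integrals with sums over cubes and planks, we have to show that
\[
\sum_{v\in A_0}\Bigl(\frac1M\sum_x\Phi_x(v)\Bigr)^4\ll M^{\eta-1}\log^5M\sum_x\sum_\pi\sup_\pi\Phi_x^4.
\]
Here $A_0$ is any finite set with at most one point in each unit cube, and $\pi$ runs over the planks of direction $x$.

Values $\Phi_x(v)$ below $M^{-1}\max_x\Phi_x(v)$ can be ignored. So for each $v$ with a non-zero sum there are powers of two, $\lambda$ and $m\in[1/2M,1]$, such that $\Phi_x(v)\ge\lambda$ for at least $mM$ directions and $M^{-1}\sum_x\Phi_x(v)\ll m\lambda\log M$. Let $A_{m,\lambda}$ be the set of $v$ to which $(m,\lambda)$ has been assigned. By Lemma~\ref{lem:count},
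\[
m^4\,\#A_{m,\lambda}\le M^{\eta-1}\#\{(x,\pi):\sup\nolimits_\pi\Phi_x\ge\lambda\}.
\]
Multiply by $\lambda^4\log^4M$, and sum over $\lambda$ and over the $O(\log M)$ values of $m$.
\end{proof}

\section{Averages along an orbit}\label{sec:orbit}

Let $G=SL_2(\R)\ltimes M_2(\R)$, with product $(g,t)(g',t')=(gg',t+gt')$. We write $t=(t_1|t_2)$ for the columns of $t$. Fix a lattice $\Gamma\subset SL_2(\R)$ and a lattice $\Tc\subset M_2(\R)$ with $\Gamma\Tc=\Tc$. Let $X=(\Gamma\ltimes\Tc)\backslash G$, with its invariant probability measure. Put
\[
\hgt(g)=\min_{\gamma\in\Gamma}\|\gamma g\|^2,\qquad a_\phi=\diag(\phi^{1/2},\phi^{-1/2}).
\]
We need three standard facts. First, $\#\{\gamma\in\Gamma:\|\gamma\|\le Y\}\ll Y^2$. Second, the part of $\Gamma\backslash SL_2(\R)$ where $\hgt>Y$ has measure $O(1/Y)$, by the shape of the cusps. Hence
\begin{equation}\label{eq:htint}
\int_{\hgt<Y}\hgt\ll\log2Y.
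\end{equation}
Third, a bounded cube contains $O(\hgt(g))$ points of $g^{-1}\Tc$, because its image under $g$ has two sides $O(\|g\|)$ and two sides $O(1)$. The same holds for $\Lambda g$ if $\Lambda\subset M_2(\R)$ is a fixed lattice with $\Lambda\Gamma=\Lambda$.

\begin{theorem}\label{thm:orbit}
Let $R_0$ be large, $R_0^{-1+\eta}\le\phi\le R_0^{-1/2}$ and $\delta=(R_0\phi)^{-1/2}$. Let $\Dc$ run over the products of at most seven of the left-invariant vector fields
\[
(\delta m,0),\qquad\bigl(0,(R_0^{1/2}\phi\,e_i\,|\,0)\bigr),\qquad\bigl(0,(0\,|\,e_i)\bigr),
\]
where $m$ runs over a fixed basis of $\mathfrak{sl}_2(\R)$ and $i=1,2$. Let $I$ be a fixed bounded interval and $p\in\{2,4\}$. Then for every smooth $F$ on $X$, every $\beta\in M_2(\R)$ and every $Y\ge1$,
\[
\int_{\substack{s\in I\\ \hgt(k_sa_\phi)<Y}}\bigl|F\bigl(k_sa_\phi,\ \beta+(R_0k_se_1\,|\,0)\bigr)\bigr|^{p/4}ds\ll R_0^\eta\max_\Dc\Bigl(\int_{\hgt(g)<2Y}|\Dc F(g,t)|^p\Bigr)^{1/4}.
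\]
The implied constant depends only on $\Gamma$, $\Tc$, $I$ and $\eta$.
\end{theorem}

\begin{proof}
Put $t_0=(R_0e_1|0)$ and $z_0=(1,\beta+t_0)$. The elements $u_s=(k_s,k_st_0-t_0)$ form a one-parameter subgroup. Let $f(z)$ be the value of $|F|^{p/4}\mathbf 1_{\hgt<Y}$ at $z\cdot(a_\phi,0)$. Then $f$ is lower semicontinuous, and we have to bound $\int_If(z_0u_s)\,ds$.

\emph{Step 1: rescaling.} For $\phi\le\tau\le R_0^{-1/2}$ put $\delta_\tau=(R_0\tau)^{-1/2}$, and define an automorphism of $G$ by
\[
\iota_\tau(g,t)=\bigl(a_\tau ga_\tau^{-1},\ a_\tau t\diag(R_0\tau^{3/2},\delta_\tau^{-1})\bigr).
\]
Then
\[
u_{\tau s}=\iota_\tau\exp(sU_\tau),\qquad U_\tau=\Bigl(\begin{pmatrix}0&-\vk\\ \tau^2&0\end{pmatrix},(e_2|0)\Bigr).
\]
Acting affinely on the first column, $\exp(sU_0)$ preserves area and shifts the parameter of the parabola $y(s)=(-\vk s^2/2,s)^T$. To $\xi=(m,t)$ in the Lie algebra $\mathfrak g$ of $G$ we attach the polynomials
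\[
P_1(s)=\det\bigl(my(s)+t_1,\ y'(s)\bigr),\qquad P_2(s)=\det\bigl(t_2,\ y'(s)\bigr).
\]
This map has kernel $\R U_0$, and it turns $\Ad\exp(-sU_0)$ into the shift $P_i\mapsto P_i(\cdot+s)$. On the subalgebra where $m=\bigl(\begin{smallmatrix}a&0\\b&-a\end{smallmatrix}\bigr)$ it is given by
\[
P_1=t_{11}+\vk t_{21}s-\tfrac32\vk as^2-\tfrac12bs^3,\qquad P_2=t_{12}+\vk t_{22}s.
\]
So we may identify this subalgebra with $\mathcal V$. Put
\[
B_\tau=\iota_\tau\exp\{\xi\in\mathcal V:|\xi|\le\delta_\tau\},\qquad f_\tau(z)=\sup_{b\in B_\tau}\frac1\tau\int_{-\tau}^\tau f(zbu_s)\,ds.
\]
Comparing the six coordinates, we find that
\begin{equation}\label{eq:Bplank}
B_{\tau/M}=\iota_\tau\exp\{\xi\in\mathcal V:|\Pi_{0,M}\xi|\le\delta_\tau\}.
\end{equation}

\emph{Step 2: passing to longer arcs.} Fix a large $M$ as in Proposition~\ref{prop:plank}. We claim that, for large $R_0$ and $M\phi\le\tau\le R_0^{-1/2}$,
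\begin{equation}\label{eq:step}
\|f_\tau\|_4\le M^{\eta/2}\|f_{\tau/M}\|_4.
\end{equation}
Write $[\xi]=\iota_\tau\exp\xi$, and let $\Omega$ be the open ball in $\mathcal V$ of radius $10M^{3/2}\delta_\tau$ about $0$. For $z\in X$ and $x\in M^{-1}\Z\cap[-1,1]$ put
\[
\Phi_x(\xi)=\mathbf 1_{2\Omega}(\xi)\,\frac M\tau\int_{|s|\le\tau/2M}f\bigl(z[\xi]u_{\tau x+s}\bigr)\,ds.
\]
Note that $M$ is fixed, while $\delta_\tau$ and $\tau$ tend to $0$ as $R_0\to\infty$. If $\xi\in\Omega$ and $|\xi''|\le\delta_\tau$, then $[\xi][\xi'']=[\xi']$ with $\xi'\in\mathcal V$ and $|\xi'-\xi|\le2\delta_\tau$. Hence
\[
f_\tau(z[\xi])\le\sup_{|\xi'-\xi|\le2\delta_\tau}\frac1M\sum_x\Phi_x(\xi')\qquad(\xi\in\Omega).
\]
Next let $\xi,\xi'\in3\Omega$. Since $U_\tau=U_0+O(\tau^2)$, the Campbell--Hausdorff formula and the inverse function theorem give
\[
[\xi']u_{\tau x}=[\xi]u_{\tau x}[\xi'']u_{\tau c},\qquad\xi''=(\xi'-\xi)(\cdot+x)+O_M(\delta_\tau^2+\delta_\tau\tau^2),\qquad c\ll_M\delta_\tau,
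\]
with $\xi''\in\mathcal V$. If $|\Pi_{x,M}(\xi'-\xi)|\le\delta_\tau/2$, then $[\xi'']\in B_{\tau/M}$ by \eqref{eq:Bplank}, and $|c|\le1/2M$. Therefore, for all $\xi\in\mathcal V$,
\[
\sup_{|\Pi_{x,M}(\xi'-\xi)|\le\delta_\tau/2}\Phi_x(\xi')\le\mathbf 1_{3\Omega}(\xi)\,f_{\tau/M}\bigl(z[\xi]u_{\tau x}\bigr).
\]
Proposition~\ref{prop:plank}, rescaled by $\delta_\tau$, now gives
\[
\int_\Omega f_\tau(z[\xi])^4\,d\xi\le M^{\eta-1}\sum_x\int_{3\Omega}f_{\tau/M}\bigl(z[\xi]u_{\tau x}\bigr)^4d\xi.
\]
Integrate over $z\in X$. By invariance of the measure, $\|f_\tau\|_4^4\le3^7M^\eta\|f_{\tau/M}\|_4^4$, which proves \eqref{eq:step}.

From now on let $\tau=\phi M^j$ lie in $(R_0^{-1/2}/M,R_0^{-1/2}]$. Iterating \eqref{eq:step}, we get $\|f_\tau\|_4\le R_0^{\eta/2}\|f_\phi\|_4$.

\emph{Step 3: the shortest arcs.} If $|s|\le\phi$ and $b\in B_\phi$, then $u_{-s}bu_s=\iota_\phi\exp\xi$ with $\xi\in\mathfrak g$ of size $O(\delta)$. So $\|f_\phi\|_4\ll\|f^\sharp\|_4$, where $f^\sharp(z)$ is the supremum of $f(z\,\iota_\phi\exp\xi)$ over these $\xi$.

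Conjugation by $(a_\phi,0)$ takes the elements $\delta\iota_\phi(\xi)$, for $\xi$ in a basis of $\mathfrak g$, to the vector fields of the theorem. In exponential coordinates rescaled by $\delta$, these fields are the partial derivatives up to smooth errors $O(\delta)$. The height changes by a factor $1+O(\delta)$ on the region in question. Sobolev's inequality in seven variables and invariance of the measure therefore give
\[
\|f_\phi\|_4^4\ll\max_\Dc\int_{\hgt<2Y}|\Dc F|^p.
\]

\emph{Step 4: the longest arcs.} Let $I'=I+[-1,1]$. Since $B_\tau=B_\tau^{-1}$, we have $\int_If(z_0u_s)\,ds\le\int_{I'}f_\tau(z_0u_sb)\,ds$ for every $b\in B_\tau$. Average over $b=\iota_\tau\exp\xi$, with $\xi$ uniformly distributed. This gives
\[
\int_If(z_0u_s)\,ds\le\int_Xf_\tau\rho\le\|f_\tau\|_4\|\rho\|_{4/3},
\]
where $\rho$ is the density of the resulting measure on $X$. It remains to show that $\|\rho\|_{4/3}\ll\log R_0$.

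Let $\rho_0$ be the density of the projection of this measure to $\Gamma\backslash SL_2(\R)$. We have $\delta_\tau R_0\tau^{3/2}\asymp1$. So, once the first component $g$ of $z_0u_sb$ is fixed, the second has bounded density on a translate of $ga_\tau\cdot$(bounded cube). Hence $\rho(g,t)\ll\hgt(ga_\tau)\rho_0(g)$. On the support of $\rho_0$ we have $\hgt(ga_\tau)\ll R_0$. By H\"older's inequality and \eqref{eq:htint},
\[
\int_X\rho^{4/3}\ll\int\hgt(ga_\tau)^{1/3}\rho_0(g)^{4/3}\,dg\ll(\log R_0)^{1/3}\Bigl(\int\rho_0^2\Bigr)^{2/3}.
\]

Put $Y_0=R_0^{1/4}$. The first components form the set $\mathcal S$ of all $k_sb$, where $s\in I'$ and $b$ runs over a set of matrices of the shape
\begin{equation}\label{eq:shape}
\begin{pmatrix}1+O(1/Y_0)&0\\O(Y_0)&1+O(1/Y_0)\end{pmatrix}.
\end{equation}
In the coordinates $(s,b_{11},b_{21})$, Haar measure is comparable to Lebesgue measure, and $(b_{11},b_{21})$ ranges over an area $\asymp1$. So $\rho_0(g)\ll\sum_\gamma\mathbf 1_{\mathcal S}(\gamma g)$, and
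\[
\int\rho_0^2\ll\sum_{\gamma\in\Gamma}|E_\gamma|.
\]
Here $E_\gamma$ is the set of $s\in I'$ such that $\gamma k_s=k_{s'}b$ for some $s'\in I'$ and some $b$ of the shape \eqref{eq:shape}. In this situation $\|\gamma\|\asymp1+|b_{21}|\ll Y_0$. The function $\varphi(s)=\langle\gamma k_se_2,\gamma k_se_2\rangle$ satisfies, on $E_\gamma$,
\[
\varphi(s)=\vk b_{22}^2=\vk+O(1/Y_0),\qquad\varphi'(s)=-2b_{21}b_{22}.
\]
It is a linear combination of $1,\cos2s,\sin2s$ or of $1,\cosh2s,\sinh2s$, so it has $O(1)$ intervals of monotonicity in $I'$. Hence $|E_\gamma|\ll(Y_0\|\gamma\|)^{-1}$ for all but $O(1)$ elements $\gamma$. Summing over $\|\gamma\|\ll Y_0$ gives $\int\rho_0^2\ll1$. This completes the proof.
\end{proof}

\section{The double exponential sum}\label{sec:sum}

In this section we prove Theorem~\ref{thm:S}(a). Put
\[
L=R^{5/13},\qquad\phi=\frac LR,\qquad\vs=\frac DL\le1,\qquad\nu=DL\phi=\vs R^{2/13}.
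\]
Then $\nu\ge R^{4/39}$ and $\nu\le\phi^{-1/4}$.

\subsection{Boxes and Poisson summation}
Fix a bump function $\omega$ with $\int\omega=1$, and put
\[
\psi(y)=V\Bigl(\frac{\varrho-R}D\Bigr)\omega\Bigl(\frac\theta\phi\Bigr)\e\Bigl(R^2\log\frac\varrho R\Bigr),\qquad\Theta(s)=\sum_{y\in\Lc}\psi(k_{-s}y).
\]
Here $|\theta|\le\pi$ if $\vk=1$, and $\psi=0$ outside the cone if $\vk=-1$. Unfolding gives
\begin{equation}\label{eq:unfold}
S=\frac1\phi\int_0^{s_0}\Theta(s)\,ds.
\end{equation}
Since $L^2\le R$, the Taylor expansion of the phase to third order leaves a remainder with bounded derivatives on the scale of the box. With $z=(Du_1,Lu_2)$ we obtain
\[
\psi(Re_1+z)=w(u)\,\e\bigl(Rz_1-\tfrac12(z_1^2-\vk z_2^2)+\nu\,\mathcal C(u)\bigr),\qquad\mathcal C(u)=\tfrac13\vs^2u_1^3-\vk u_1u_2^2,
\]
where $w$ is a bump function.

Let $\Lc'$ be the dual of $\Lc$ with respect to $\langle\,,\rangle$. Expand $|\Theta(s)|^2$, fix the difference $\ell$ of the two points, and apply Poisson summation. This gives
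\begin{gather*}
|\Theta(s)|^2=\sum_{\ell\in\Lc}\sum_{m\in\Lc'}(-1)^{\langle\ell,m\rangle}A(k_{-s}\ell,k_{-s}m),\\
A(\ell,m)=\int\psi(y+\tfrac\ell2)\overline{\psi(y-\tfrac\ell2)}\,\e(-\langle m,y\rangle)\,dy.
\end{gather*}
We encode $(\ell,m)$ by the matrix
\[
\lambda=\lambda(\ell,m)=\begin{pmatrix}\ell_1-m_1&\vk(\ell_2-m_2)\\ \ell_2+m_2&-(\ell_1+m_1)\end{pmatrix}.
\]
Its rows are the linear forms $y\mapsto\langle\ell-m,y\rangle$ and $y\mapsto\det(y,\ell+m)$. Therefore $\lambda(k_{-s}\ell,k_{-s}m)=\lambda k_s$. Put
\[
\mu=\diag(D^{-1},L^{-1})\,\lambda\,\diag(1,\phi^{-1}),\qquad l=\Bigl(\frac{\ell_1}D,\frac{\ell_2}L\Bigr),\qquad\xi=(\mu_{22},\mu_{12}).
\]
Then $\mu_{11}=2l_1+(L\phi/D)\xi_1$ and $\mu_{21}=2l_2-\vk(D\phi/L)\xi_2$. So the linear map $\mu\mapsto(l,\xi)$ and its inverse are bounded. Inserting the expansion of $\psi$, we get $A(\ell,m)=DL\,\e(R\lambda_{11})\,\Ac(\mu)$, where
\begin{equation}\label{eq:A}
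\Ac(\mu)=\int w(u+\tfrac l2)\overline{w(u-\tfrac l2)}\,\e\Bigl(\nu\bigl[\xi\cdot u+\tfrac12u^TM_lu+\tfrac14\mathcal C(l)\bigr]\Bigr)du,\qquad
M_l=2\begin{pmatrix}\vs^2l_1&-\vk l_2\\-\vk l_2&-\vk l_1\end{pmatrix}.
\end{equation}

\subsection{The symmetries of the frequency lattice}
Let $\Lambda=\{\lambda(\ell,m):\ell\in\Lc,\ m\in\Lc'\}$. This is a lattice in $M_2(\R)$ depending only on $Q$.

\begin{lemma}\label{lem:sym}
\begin{enumerate}
\item[(a)] $\Gamma=\{g\in SL_2(\R):\Lambda g=\Lambda\}$ is a lattice in $SL_2(\R)$.
\item[(b)] For every $x>0$ there is $c\asymp x$ with $\diag(c,c^{-1})\Lambda=\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\langle Ky,y'\rangle=\vk\det(y,y')$, so $\Lc'=K\Lc$. Integrality of $Q$ gives $\sqrt\Delta\,\Lc\subset\Lc'$. Multiplying by $K$ gives $\sqrt\Delta\,\Lc'\subset\Lc$.

(a) Let $\sigma$ be the $\langle\,,\rangle$-reflection in a non-zero vector of $\Lc$. It preserves $\Q\Lc$ and $\Q\Lc'=\sqrt\Delta\,\Q\Lc$. From the description of the rows of $\lambda$,
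\[
\lambda(\ell,m)K=-\lambda(K\ell,Km),\qquad\lambda(\ell,m)\sigma=-\lambda(\sigma m,\sigma\ell).
\]
So right multiplication by $\sqrt\Delta K$ and by $\sqrt\Delta\,\sigma$ preserves $\Q\Lambda$. The matrices $1,K,\sigma,K\sigma$ span $M_2(\R)$. Hence the discrete ring $\{g\in M_2(\R):\Lambda g\subset\Lambda\}$ spans $M_2(\R)$, and is an order in an indefinite quaternion algebra over $\Q$. The group $\Gamma$ consists of its elements of norm one, and every such group is a lattice \cite[Ch.~5]{Ka}.

(b) Let $c=a+b\sqrt\Delta$ with integers $a,b$ such that $a^2-\Delta b^2=1$. Then
\[
\diag(c,c^{-1})\lambda(\ell,m)=\lambda(a\ell-b\sqrt\Delta\,m,\ am-b\sqrt\Delta\,\ell)\in\Lambda,
\]
and likewise for $c^{-1}$. As $\Delta$ is not a square, Pell's equation has a solution with $c>1$. Take a suitable power of it.
\end{proof}

Let $\Tc=\{t:\tr(\lambda t)\in\Z\text{ for all }\lambda\in\Lambda\}$, and form $X$ from $\Gamma$ and $\Tc$. Choose $c\asymp L\phi^{1/2}$ as in Lemma~\ref{lem:sym}(b), and put
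\[
R_0=\frac Rc\asymp\phi^{-3/2},\qquad E=\phi^{-1/2}\diag\Bigl(\frac1{cD},\frac cL\Bigr).
\]
The diagonal entries of $E$ are $\asymp1/\nu$ and $\asymp1$. The function
\[
F(g,t)=\sum_{\lambda\in\Lambda}\Ac(E\lambda g)\,\e(\tr\lambda t)
\]
is smooth on $X$. In the formula for $|\Theta(s)|^2$ replace $\lambda$ by $\diag(c^{-1},c)\lambda$. The sign is a function on $\Lambda/2\Lambda$, which we expand in characters. We obtain
\begin{equation}\label{eq:ThetaF}
|\Theta(s)|\le(DL)^{1/2}\sum_{\beta\in\frac12\Tc/\Tc}\bigl|F\bigl(k_sa_\phi,\ \beta+(R_0k_se_1\,|\,0)\bigr)\bigr|^{1/2}.
\end{equation}

\subsection{The mean square of $F$}

\begin{lemma}\label{lem:L2}
For every operator $\Dc$ of Theorem~\ref{thm:orbit} and every $g$, the mean of $|\Dc F(g,t)|^2$ over $t\in M_2(\R)/\Tc$ is $\ll R^{2\eta}\vs^{-1}\hgt(g)$.
\end{lemma}

\begin{proof}
Here $\delta\asymp R_0^{1/2}\phi\asymp\phi^{1/4}\le1/\nu$. The field $(\delta m,0)$ replaces $\Ac(\mu)$ by $\delta\frac d{dh}\Ac(\mu\exp hm)|_{h=0}$. The other fields multiply it by a bounded multiple of an entry of $\mu$. So $\Dc F$ has the same form as $F$, with $\Ac$ replaced by a function $\Ac_\Dc$. This function is a sum of $O(1)$ terms, each a monomial in $\xi$ times an integral like \eqref{eq:A} whose amplitude is a bump function of $(l,u)$. By Parseval's identity we have to bound $\sum_\lambda|\Ac_\Dc(E\lambda g)|^2$.

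Divide the $l$-plane and the $\xi$-plane into squares of side $\nu^{-1/2}$. By Lemma~\ref{lem:sym}(b), $E\Lambda g$ is the image of $\nu^{-1/2}\Lambda g$ under a bounded linear map with bounded inverse. Hence each product of two squares contains $O(\hgt(g))$ of its points.

Let $\sigma_1(l)\ge\sigma_2(l)$ be the singular values of $M_l$. Diagonalising $M_l$ and applying the second derivative test in each variable, we get
\begin{equation}\label{eq:Abound}
|\Ac_\Dc|^2\ll(1+\nu\sigma_1(l))^{-1}(1+\nu\sigma_2(l))^{-1}\qquad(|\xi|\ll1).
\end{equation}
Fix an $l$-square that meets the support, and let $l_0$ be its centre. On this square $\sigma_i(l)=\sigma_i(l_0)+O(\nu^{-1/2})$. Let $r$ be the distance of $\xi$ from the ellipse $M_{l_0}\{|u|\le C\}$, where $C$ is a large constant. If $r\ge R^\eta\nu^{-1/2}$, the phase has gradient $\gg\nu r$ and Hessian $O(\nu)$. Integration by parts then gives $\Ac_\Dc\ll_j(\nu r^2)^{-j}$ for every $j$, and such $\xi$ are negligible. The other $\xi$ lie in
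\[
\ll R^{2\eta}\bigl(1+\nu^{1/2}\sigma_1(l_0)\bigr)\bigl(1+\nu^{1/2}\sigma_2(l_0)\bigr)
\]
squares. By \eqref{eq:Abound}, the $l$-square thus contributes $\ll R^{2\eta}\hgt(g)\,\nu^{-k/2}$, where $k\in\{0,1,2\}$ is the number of $i$ with $\sigma_i(l_0)\ge C\nu^{-1/2}$.

There are $O(\nu)$ squares in all. We have $\sigma_1(l)\asymp|l|$, so only $O(1)$ squares have $k=0$. Moreover $\sigma_1\sigma_2=4|l_2^2+\vk\vs^2l_1^2|$, whence $\sigma_2(l)\gg\vs\,\bigl||l_2|-\vs|l_1|\bigr|$. So $O(\nu^{1/2}/\vs)$ squares have $k=1$. Adding the three contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}(a)]
We have $\phi\asymp R_0^{-2/3}$, and $\hgt(k_sa_\phi)\ll1/\phi$ for $0\le s\le s_0$. Apply Theorem~\ref{thm:orbit} to \eqref{eq:ThetaF}, with $p=2$ and $Y$ a large multiple of $1/\phi$. By Lemma~\ref{lem:L2} and \eqref{eq:htint},
\[
\int_0^{s_0}|\Theta(s)|\,ds\ll(DL)^{1/2}R^{2\eta}\vs^{-1/4}.
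\]
Now \eqref{eq:unfold} gives $S\ll R^{1+2\eta}\vs^{1/4}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:A}(a) and~\ref{thm:B}}\label{sec:proof}

Let $\eps$ be small, and take $H=T^{4/13+\eps/2}$ and $\eta=\eps/8$. Then $D\asymp R^{5/13-\eps}$. By \eqref{eq:PS} and Theorem~\ref{thm:S}(a), $\Pc\ll R^{-\eps/8}$. Proposition~\ref{prop:zero} shows that $Z$ has a zero $\frac12+i\gamma$ of odd order with $|\gamma-T|\le HT^\eta\le T^{4/13+\eps}$.\qed

\section{Positive definite forms with square $\Delta$}\label{sec:square}

Lemma~\ref{lem:sym}(b) is no longer available. Instead we apply Poisson summation first, and use Theorem~\ref{thm:orbit} for a function that does not depend on the second column of $t$. Throughout, $\vk=1$, and $\Lambda_0$ is a fixed lattice of row vectors of covolume $1$. Let $\Gamma$ be its stabiliser in $SL_2(\R)$, and let $\Tc$ consist of the matrices with both columns in the dual lattice. Then $\hgt(g)^{-1/2}$ is comparable to the length of a shortest non-zero vector of $\Lambda_0g$. A disc of radius $N^{1/2}\ge1$ contains $O(N+(N\hgt(g))^{1/2})$ points of $\Lambda_0g$.

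\subsection{A fourth moment}

\begin{lemma}\label{lem:L4}
Let $1\le N\ll\nu\le R$. Let $b$ be a bump function with support in a fixed compact convex set $\Omega\subset\R^2$. Let $\varphi$ be a real semialgebraic function of bounded complexity, with bounded derivatives on $\Omega$, such that
\[
\partial_e^2\varphi(u)\gg\det(u,e)^2\qquad(u\in\Omega,\ e\in\R^2).
\]
Put $\mathfrak a(v)=b(v/\sqrt N)\,\e(\nu\varphi(v/\sqrt N))$ and $F(g,t)=\sum_{v\in\Lambda_0}\mathfrak a(vg)\e(vt_1)$. Then
\[
\int_{\hgt<2N}|F|^4\ll R^{2\eta}N^2.
\]
\end{lemma}

\begin{proof}
The mean of $|F|^4$ over $t$ is $\sum_{h\in\Lambda_0}|S_h(g)|^2$, where $S_h(g)=\sum_v\mathfrak a((v+h)g)\overline{\mathfrak a(vg)}$. The term $h=0$ is $O(N^2)$. Otherwise write $h=dh_0$ with $d\ge1$ and $h_0$ primitive. Put $e=h_0g$ and $J=\sqrt N/|e|$. Only $d\ll J\ll N$ can contribute.

Let $e^*$ be orthogonal to $e$ with $\det(e,e^*)=1$. Then $\Lambda_0g=\Z e+\Z(e^*+xe)$ for some $x\in\R/\Z$. Unfolding the sum over $h_0$ turns the integral over $g$ into a constant times $\int de\int_0^1dx$. With $\mathfrak b(v)=\mathfrak a(v+de)\overline{\mathfrak a(v)}$ we have
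\[
S_h=\sum_{|k|\ll N/J}\beta_k(kx),\qquad\beta_k(y)=\sum_{j\in\Z}\mathfrak b\bigl(ke^*+(j+y)e\bigr)\ll J.
\]
We claim that $\int_0^1|S_h|^2dx\ll R^\eta NJ$. Summing over $d\ll J$ and integrating over $N^{-1/2}\ll|e|\ll N^{1/2}$ then gives $R^\eta N^2\int|e|^{-2}de\ll R^{2\eta}N^2$, as required.

The term $k=0$ contributes $O(J^2)=O(NJ)$. For $k\ne0$ expand $\beta_k(kx)=\sum_m\widehat\beta_k(m)\e(kmx)$. The terms with $|m|>R^2$ are negligible, by integration by parts. By Parseval's identity and the divisor bound for $km$, the terms with $0<|m|\le R^2$ contribute
\[
\ll R^\eta\sum_k\|\beta_k\|_2^2\ll R^\eta NJ.
\]
Finally, $\widehat\beta_k(0)=\int_\R\mathfrak b(ke^*+ye)\,dy$. By the hypothesis on $\varphi$, the $y$-derivative of the phase is $\gg\nu d(k/N)^2\gg k^2/N$. It has $O(1)$ intervals of monotonicity, being semialgebraic. The first derivative test gives $\widehat\beta_k(0)\ll\min(J,N/k^2)$. The sum of this over $k\ne0$ is $O((NJ)^{1/2})$, which proves the claim.
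\end{proof}

\begin{proposition}\label{prop:circle}
Let $c>0$ be fixed, let $R^{1/4}\le D\ll R^{2/5}$, and let $B$ be a bump function with support in $[\frac12,2]$. Then, uniformly in $\beta\in\R^2$,
\[
\sum_{v\in\Lambda_0}B\Bigl(\frac{|v|}D\Bigr)\e\Bigl(R|v|+\frac{c|v|^3}R+v\beta\Bigr)\ll R^{1/6+\eta}D^{4/3}.
\]
\end{proposition}

\begin{proof}
Put $\phi=(RD^2)^{-1/3}$, $N=D^2\phi$ and $\nu=RD\phi^2$. The range of $D$ gives $\phi\le R^{-1/2}$, $1\le N\ll\nu$ and $D^3\ll R\nu$. Also $\nu=(R\phi)^{1/2}$.

Insert an angular weight of width $\phi$, as in \eqref{eq:unfold}. The sum becomes
\[
\frac1\phi\int_0^{2\pi}F\bigl(k_sa_\phi,\ (\beta+Rk_se_1\,|\,0)\bigr)\,ds.
\]
Here $F$ is as in Lemma~\ref{lem:L4}, with $\Omega\subset\{u_1\ge\frac14\}$ and
\[
\varphi(u)=\phi^{-2}\bigl(r(u)-u_1\bigr)+\frac{cD^3}{R\nu}\,r(u)^3,\qquad r(u)=(u_1^2+\phi^2u_2^2)^{1/2}.
\]
The function $r^3$ is convex, and $\phi^{-2}\partial_e^2r=\det(u,e)^2r^{-3}$. So $\varphi$ satisfies the hypotheses of the lemma.

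Apply Theorem~\ref{thm:orbit} with $R_0=R$, $p=4$ and $Y=N$. Here $\delta=1/\nu$ and $R^{1/2}\phi\,N^{1/2}=1$. Hence every $\Dc F$ has the same form as $F$, with another bump function $b$. By Lemma~\ref{lem:L4}, the $s$ with $\hgt(k_sa_\phi)<N$ contribute $\ll R^{2\eta}N^{1/2}$ to the integral.

For the other $s$ we use the trivial bound $F\ll(N\hgt)^{1/2}$, together with
\[
\int_0^{2\pi}\hgt(k_sa_\phi)^{1/2}ds\ll1+\sum_{\substack{v\in\Lambda_0\\0<|v|\le\phi^{-1/2}}}\int_0^{2\pi}\frac{ds}{|vk_sa_\phi|}\ll1+\sum_{0<|v|\le\phi^{-1/2}}\frac{\phi^{1/2}\log R}{|v|}\ll\log R.
\]
Altogether the sum is $\ll R^{2\eta}\phi^{-1}N^{1/2}=R^{1/6+2\eta}D^{4/3}$.
\end{proof}

\subsection{Transformation of $S$}

\begin{proof}[Proof of Theorem~\ref{thm:S}(b)]
Let $\Delta=f^2$. With $z=|y|-R$ we have
\[
R^2\log\frac{|y|}R=\frac{|y|^2-R^2}2-z^2+\frac{z^3}{3R}+O\Bigl(\frac{z^4}{R^2}\Bigr).
\]
The remainder can be absorbed into $V$, since $D^4\le R^2$. For $y=Cv$ we have $|y|^2/2=Q(v)/f$, so $\e(|y|^2/2)$ is periodic modulo $f\Lc$. Poisson summation gives
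\[
S=\sum_{v\in f^{-1}\Lc'}\chi(v)\widehat\Psi(v),\qquad\Psi(y)=V_1(z/D)\,\e\bigl(-z^2+z^3/3R\bigr),
\]
where $V_1$ is a bump function, and $\chi$ is bounded and periodic modulo $\Lc'$. With $r=|v|$,
\[
\widehat\Psi(v)=2\pi\int V_1(z/D)\,\e\bigl(-z^2+z^3/3R\bigr)J_0\bigl(2\pi r(R+z)\bigr)(R+z)\,dz.
\]
The second derivative test gives $\widehat\Psi(0)\ll R$.

For $x\ge1$ we can write $J_0(2\pi x)=\sum_\pm x^{-1/2}\e(\pm x)j_\pm(x)$ with $x^kj_\pm^{(k)}(x)\ll_k1$ \cite[\S7.2]{Wa}. Hence, for $v\ne0$,
\[
\widehat\Psi(v)=\Bigl(\frac Rr\Bigr)^{1/2}\sum_\pm\e(\pm Rr)\int V_\pm(z,r)\,\e\bigl(-z^2\pm rz+z^3/3R\bigr)\,dz,
\]
where $V_\pm$ is supported in $|z|\ll D$ and $D^ir^k\partial_z^i\partial_r^kV_\pm\ll_{i,k}1$. If $r$ exceeds a large multiple of $D$, the integral is $O_j(r^{-j})$ for every $j$. For $r\ll D$ substitute $z=z'\pm r/2$. The phase becomes
\[
\frac{r^2}4\pm\frac{r^3}{24R}-z'^2+\frac1R\Bigl(\frac{r^2z'}4\pm\frac{rz'^2}2+\frac{z'^3}3\Bigr).
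\]
Since $r^2/R\ll R^{-1/5}$, integration by parts allows us to restrict smoothly to $|z'|\le R^\eta$. In this range the last term, and all its derivatives with respect to $\log r$, are bounded. So, up to a negligible error,
\[
\widehat\Psi(v)=\Bigl(\frac Rr\Bigr)^{1/2}\e\Bigl(\frac{r^2}4\Bigr)\sum_\pm B_\pm(r)\,\e\Bigl(\pm\Bigl(Rr+\frac{r^3}{24R}\Bigr)\Bigr),\qquad r^kB_\pm^{(k)}(r)\ll_kR^\eta.
\]

The form $|v|^2$ is rational on $\Lc'=K\Lc$. Thus $\chi(v)\e(|v|^2/4)$ is periodic, and it is a linear combination of $O(1)$ additive characters. Split the sum smoothly into dyadic ranges $|v|\asymp D_1\ll D$. A range with $D_1\le R^{1/4}$ contributes $\ll R^{1/2+\eta}D_1^{3/2}\ll R^{7/8+\eta}$, trivially. To the other ranges apply Proposition~\ref{prop:circle}, with $\Lambda_0=\Lc'$ and with $R/f$ in place of $R$. Each contributes $\ll R^{2/3+2\eta}D_1^{5/6}$. Summing over $D_1$ proves the theorem.
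\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(b)]
Let $\eps$ be small, and take $H=T^{3/10+\eps/2}$ and $\eta=\eps/8$. Then $D\asymp R^{2/5-\eps}$. By \eqref{eq:PS} and Theorem~\ref{thm:S}(b), $\Pc\ll1$. Since $\mathcal I\to\infty$, Proposition~\ref{prop:zero} gives the required zero.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\begin{remark}[Linear combinations]
The bound for $\Pc$ is linear in the coefficients, and $\mathcal I\gg1$ only requires $Z\not\equiv0$. So for non-square $\Delta$ the exponent $4/13$ holds for every non-zero real linear combination of the functions $\zeta_Q$ attached to primitive forms with the same $\Delta$. The same is true for the functions $\zeta_{|Q|}$, and for the functions $\Xi^-_Q$.
\end{remark}

\begin{remark}[The circle problem]
The sums in Proposition~\ref{prop:circle} resemble those in the Gauss circle problem, where the most recent exponents are $209/670$ \cite{CGZZ} and $293/940$ \cite{Wang}. Our exponent $3/10$ is smaller because the frequencies carry different weights. Here the weight is $|v|^{-1/2}$, and the largest frequencies dominate. In the circle problem it is $|v|^{-3/2}$, and our bound is weakest near $|v|=R^{1/4}$.
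\end{remark}

\begin{remark}[The limits of the method]\label{rem:limits}
Suppose that $\Delta$ is not a square, and that $S\ll R^\eta(RD)^{1/2}$ for all $R^{1/3}\le D\le R^{1-\eta}$. Then Section~\ref{sec:zero} shows that every $\theta>0$ is admissible. We obtain cancellation of nearly this strength only inside boxes of side about $R^{5/13}$, and none between different boxes. For larger boxes the function $F$ varies on a finer scale than Theorem~\ref{thm:orbit} allows. We do not know how to pass this point, or whether $3/10$ is admissible for non-square $\Delta$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BKS} S.~Baier, S.~Kotyada and U.~K.~Sangale, \emph{Gaps between zeros of Epstein zeta-functions of binary quadratic forms on the critical line}, arXiv preprint, November 2026.
\bibitem{BSS} S.~Baier, K.~Srinivas and U.~K.~Sangale, \emph{A note on the gaps between zeros of Epstein's zeta-functions on the critical line}, Funct. Approx. Comment. Math. \textbf{57} (2017), 235--253.
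\bibitem{BH} T.~B\'enard and W.~He, \emph{Multislicing and effective equidistribution for random walks on some homogeneous spaces}, preprint (2024).
\bibitem{BHZ} T.~B\'enard, W.~He and H.~Zhang, \emph{Khintchine dichotomy and Schmidt estimates for self-similar measures on $\R^d$}, arXiv:2508.09076.
\bibitem{Bl} V.~Blomer, \emph{Epstein zeta-functions, subconvexity, and the purity conjecture}, J. Inst. Math. Jussieu \textbf{19} (2020), 581--596.
\bibitem{BI} E.~Bombieri and H.~Iwaniec, \emph{On the order of $\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{13} (1986), 449--472.
\bibitem{BG} J.~Bourgain and L.~Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.
\bibitem{CC} E.~A.~Carlen and D.~Cordero-Erausquin, \emph{Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities}, Geom. Funct. Anal. \textbf{19} (2009), 373--405.
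\bibitem{CGZZ} X.~Cen, X.~Gao, C.~Zhang and J.~Zhang, \emph{A new bound for the Gauss circle problem}, arXiv:2610.21730.
\bibitem{CT} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.
\bibitem{Co} D.~A.~Cox, \emph{Primes of the Form $x^2+ny^2$}, Wiley, 1989.
\bibitem{He} H.~Helson, \emph{Hankel forms and sums of random variables}, Studia Math. \textbf{176} (2006), 85--92.
\bibitem{Hu} M.~N.~Huxley, \emph{Area, Lattice Points, and Exponential Sums}, Oxford Univ. Press, 1996.
\bibitem{IM} H.~Iwaniec and C.~J.~Mozzochi, \emph{On the divisor and circle problems}, J. Number Theory \textbf{29} (1988), 60--93.
\bibitem{Ju} M.~Jutila, \emph{Transformation formulae for Dirichlet polynomials}, J. Number Theory \textbf{18} (1984), 135--156.
\bibitem{JS} M.~Jutila and K.~Srinivas, \emph{Gaps between the zeros of Epstein's zeta-functions on the critical line}, Bull. London Math. Soc. \textbf{37} (2005), 45--53.
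\bibitem{Ka} S.~Katok, \emph{Fuchsian Groups}, Univ. of Chicago Press, 1992.
\bibitem{Li} Z.~Lin, \emph{Polynomially effective equidistribution for certain unipotent subgroups in quotients of perfect Lie groups}, arXiv:2511.15696.
\bibitem{LMW} E.~Lindenstrauss, A.~Mohammadi and Z.~Wang, \emph{Effective equidistribution for some one parameter unipotent flows}, arXiv:2211.11099.
\bibitem{MO} D.~Maldague and A.~Ortiz, \emph{Tangency counting for well-spaced circles}, arXiv:2504.14118.
\bibitem{Ma} J.~Marklof, \emph{Pair correlation densities of inhomogeneous quadratic forms}, Ann. of Math. (2) \textbf{158} (2003), 419--471.
\bibitem{PT} H.~S.~A.~Potter and E.~C.~Titchmarsh, \emph{The zeros of Epstein's zeta-functions}, Proc. London Math. Soc. (2) \textbf{39} (1935), 372--384.
\bibitem{Sa} A.~Sankaranarayanan, \emph{Zeros of quadratic zeta-functions on the critical line}, Acta Arith. \textbf{69} (1995), 21--37.
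\bibitem{SV} A.~Str\"ombergsson and P.~Vishe, \emph{An effective equidistribution result for $SL(2,\R)\ltimes(\R^2)^{\oplus k}$ and application to inhomogeneous quadratic forms}, arXiv:1811.10340.
\bibitem{Wang} X.~Wang, \emph{Small cap decoupling, exponential sums and lattice points}, arXiv:2611.41762.
\bibitem{Wa} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge Univ. Press, 1944.
\end{thebibliography}
\end{document}
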